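\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\PM}{PerfMatch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\pfmax}{\pf_{\max}}
\newcommand{\pfC}{\pf_{\C}}
\newcommand{\rhoC}{\rho_{\C}}

\title{Optimal Genus Bounds for the Pfaffian Number of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Galluccio--Loebl and Tesler, \(4^g\) Pfaffians suffice to
express the perfect-matching polynomial of a graph of orientable genus
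\(g\). Pant and Singh recently showed that \((8/3)^g\) can be necessary.
We close this gap: for every \(g\ge1\), some cubic bipartite
matching-covered graph of genus \(g\) on \(68g-34\) vertices has Pfaffian
number exactly \(4^g\). With larger graphs, the bound remains optimal when
each Pfaffian may carry arbitrary complex edge weights, and so does
Tesler's bound \(2^{2-\chi}\) on every non-orientable surface. The proofs
rest on a planar gadget that simulates a crossing in all terms of a
representation at once. We also raise the lower bound for \(K_{n,n}\) to
\(2^{n/2}/\sqrt{2n}\), and we show that the Pfaffian numbers of graphs are
exactly the positive integers other than \(2\), \(3\) and \(5\).
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges.
We write \(\cM(G)\) for the set of perfect matchings of a graph \(G\). A
connected graph is \emph{matching-covered} if each of its edges lies in a
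perfect matching. Given a variable \(x_e\) for each edge \(e\), the
\emph{perfect-matching polynomial} is
\[
    \PM(G)=\sum_{M\in\cM(G)}\prod_{e\in M}x_e .
\]
For \(G=K_{n,n}\) this is the permanent, whose evaluation is
\(\#P\)-hard~\cite{Valiant}. An orientation \(D\) of \(G\) defines a
skew-symmetric matrix \(A_D\): an edge \(e\) directed from \(i\) to \(j\)
contributes \(x_e\) in position \((i,j)\) and \(-x_e\) in position
\((j,i)\). The Pfaffian \(\Pf(A_D)\) can be evaluated in polynomial time,
and it differs from \(\PM(G)\) only in the signs of its monomials.
Kasteleyn~\cite{Kasteleyn} proved that for planar graphs these signs can
be made equal. In general one needs a linear combination
\begin{equation}\label{eq:rep}
    \PM(G)=\sum_{t=1}^k c_t\Pf(A_{D_t}),\qquad c_t\in\mathbb R .
\end{equation}
The smallest \(k\ge1\) for which such an identity exists is the
\emph{Pfaffian number} \(\pf(G)\); see Norine~\cite{Norine}.

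Let \(\gamma(G)\) be the orientable genus of \(G\), and put
\[
    \pfmax(g):=\max\{\pf(G):\gamma(G)\le g\}.
\]
Confirming a claim of Kasteleyn, Galluccio and Loebl~\cite{GL} and
Tesler~\cite{Tesler} proved that every graph satisfies
\begin{equation}\label{eq:upper}
    \pf(G)\le4^{\gamma(G)} .
\end{equation}
The terms of their formula correspond to the spin structures of the
surface~\cite{CR}.

Several results address whether so many terms are needed. Loebl and
Masbaum~\cite{LM} proved that \(4^g\) is optimal for the even-subgraph
polynomial. Their theorem assumes that all the orientations agree on the
gadgets that convert even subgraphs into perfect matchings, so it does not
bound the Pfaffian number. Curticapean and Marx~\cite{CM} excluded
counting algorithms with running time \(2^{o(g)}n^{O(1)}\) under
\(\#\)ETH. Junchaya, Miranda, and Lucchesi~\cite{JML} showed that the
Pfaffian number is unbounded. The closest earlier work is that of Pant and
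Singh~\cite{PS}, who used \(g\) disjoint copies of \(K_{3,3}\) to prove
\[
    \pfmax(g)\ge(8/3)^g ,
\]
and asked for the true exponential rate. They later
found~\cite{PSodd} that \(\pf(K_{3,3}\sqcup K_{3,3})=13\), so their
examples fall below \(4^g\) already in genus two.

Our main result determines \(\pfmax(g)\) exactly.

\begin{theorem}\label{thm:main}
For every \(g\ge1\),
\[
    \pfmax(g)=4^g .
\]
The maximum is attained by a cubic bipartite matching-covered graph of
orientable genus \(g\) with \(68g-34\) vertices.
\end{theorem}

A cubic graph of genus \(g\) has \(\Omega(g)\) vertices, so the size of
these examples is also optimal among cubic graphs, up to a constant
factor.

One might hope to save terms by using weights other than signs. Let
\(\pfC(G)\) be the smallest \(k\ge1\) in \eqref{eq:rep} when the \(c_t\)
may be complex and each \(x_e\) in the \(t\)-th matrix may be replaced by
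\(w_{t,e}x_e\), with arbitrary \(w_{t,e}\in\C\). Clearly
\(\pfC(G)\le\pf(G)\). This model covers the Pfaffian formulas for
non-orientable surfaces. Tesler~\cite{Tesler} showed that if \(G\) embeds
in a closed connected surface \(\Sigma\) of Euler genus
\(h=2-\chi(\Sigma)\), then
\begin{equation}\label{eq:upperC}
    \pfC(G)\le2^h ;
\end{equation}
Cimasoni~\cite{Cimasoni} gives a closed formula with complex matrices.
This bound is optimal on every surface.

\begin{theorem}\label{thm:complex}
Every closed connected surface of Euler genus \(h\ge1\), orientable or
not, contains an embedded cubic bipartite matching-covered graph \(G\)
with
\[
    \pfC(G)=2^h .
\]
\end{theorem}

The two models can be very far apart. In particular, the complex weights
in \eqref{eq:upperC} cannot be replaced by signs.

\begin{theorem}\label{thm:projective}
For every \(r\ge1\), there is a cubic bipartite matching-covered graph
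\(G\) on \(34r(2r-1)\) vertices that embeds in the projective plane and
satisfies \(\pfC(G)\le2\) and \(\pf(G)\ge4^r\).
\end{theorem}

All three theorems come from one construction. Planar gadgets that imitate
a crossing up to a sign are familiar from the theory of
matchgates~\cite{Bravyi,CG,CX}. They work for particular edge weights,
whereas in a lower bound we have no control over the weights. Our gadget
therefore offers several places at which the crossing can happen. We use
one of them for the crossing, and we use the others to cancel terms with
unsuitable weights. The idea of averaging over substitutions that cancel
terms comes from~\cite{PS}.

The same kind of cancellation applies to complete bipartite graphs. Here
\(\pf(K_{n,n})\) is the number of sign-changed determinants needed to
express the \(n\times n\) permanent. The bound
\((8/3)^{\lfloor n/3\rfloor}\) of~\cite{PS} has base
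\((8/3)^{1/3}\approx1.387\), which we raise to \(\sqrt2\).

\begin{theorem}\label{thm:complete}
For every \(n\ge2\),
\[
    \pf(K_{2n})\ge\pf(K_{n,n})\ge\frac{2^{n/2}}{\sqrt{2n}} .
\]
\end{theorem}

Finally, we determine which integers are Pfaffian numbers.
Norine~\cite{Norine} proved that \(2\), \(3\) and \(5\) are not. Miranda
and Lucchesi~\cite{ML} found a graph with Pfaffian number \(6\) and
conjectured that the values above \(1\) are exactly the even integers
\(k\ge4\). The value \(13\) found in~\cite{PSodd} shows that odd values
occur. That paper asks whether \(7\), \(9\) or \(11\) occurs, and whether
there are infinitely many odd values.

\begin{theorem}\label{thm:values}
A positive integer is the Pfaffian number of some graph if and only if it
is not \(2\), \(3\) or \(5\). Each possible value is attained by a
bipartite graph.
\end{theorem}

Section~\ref{sec:prelim} restates Pfaffian representations in terms of
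functions on perfect matchings. Section~\ref{sec:crossing} introduces the
gadget and proves a lower bound for graphs built from curves on a surface.
Section~\ref{sec:surfaces} deduces
Theorems~\ref{thm:main}--\ref{thm:projective}, and
Section~\ref{sec:further} proves Theorems~\ref{thm:complete}
and~\ref{thm:values}.

\section{Preliminaries}\label{sec:prelim}

Let \(G\) be a nonempty bipartite graph with a perfect matching, and call
its two colour classes black and white. Once both classes are numbered, a
perfect matching \(M\) becomes a permutation, whose sign we denote by
\(\sgn(M)\). Renumbering multiplies the function \(\sgn\) by a constant
\(\pm1\). In formulas below, the symbol \(\pm\) stands for a sign that
does not depend on the matching. We put \(M_e=1\) if \(e\in M\), and
\(M_e=0\) otherwise.

Given edge weights \(w_e\in\C\), write \(w(F)=\prod_{e\in F}w_e\) for a
set \(F\) of edges. We call the function \(M\mapsto w(M)\) on \(\cM(G)\) a
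\emph{product function}, and a \emph{character} if all the weights lie in
\(\{\pm1\}\). Both classes are closed under multiplication. Any function
of the form \(\kappa(M_e)\) is a product function: give \(e\) the weight
\(\kappa(1)\), the other edges at its black end the weight \(\kappa(0)\),
and all remaining edges the weight \(1\). If \(\kappa\) takes values in
\(\{\pm1\}\), this function is a character.

For \(\varphi:\cM(G)\to\{\pm1\}\), let \(\rho(\varphi)\) be the least
number of characters whose real span contains \(\varphi\). Let
\(\rhoC(\varphi)\) be the least number of product functions whose complex
span contains \(\varphi\). Neither number changes when \(\varphi\) is
multiplied by a character.

\begin{lemma}\label{lem:translate}
We have \(\pf(G)=\rho(\sgn)\) and \(\pfC(G)=\rhoC(\sgn)\).
\end{lemma}

\begin{proof}
Given an orientation \(D\), put \(w_e=1\) if \(e\) is directed from black
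to white, and \(w_e=-1\) otherwise. List the black vertices first. The
standard identity
\(\Pf\left(\begin{smallmatrix}0&W\\-W^T&0\end{smallmatrix}\right)
=(-1)^{n(n-1)/2}\det W\) for \(n\times n\) matrices
\cite[Lemma~2.1]{PS} gives
\[
    \Pf(A_D)=\pm\sum_{M\in\cM(G)}\sgn(M)\,w(M)\prod_{e\in M}x_e .
\]
Comparing coefficients, we see that \eqref{eq:rep} is equivalent to
\(\sgn(M)=\pm\sum_t c_tw_t(M)\) for all \(M\). The argument with complex
weights is the same.
\end{proof}

A \emph{bisubdivision} of \(G\) arises by replacing some edges with paths
of odd length. It is known to preserve the Pfaffian
number~\cite{JML,PS}. We need the following more detailed statement.

\begin{lemma}\label{lem:bisub}
Let \(\widetilde G\) be a bisubdivision of \(G\). The natural bijection
\(M\mapsto\widetilde M\) from \(\cM(G)\) to \(\cM(\widetilde G)\)
identifies the characters of the two graphs, and also their product
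functions. Moreover, \(M\mapsto\sgn(\widetilde M)\sgn(M)\) is a character.
Hence \(G\) and \(\widetilde G\) have the same values of \(\pf\) and of
\(\pfC\).
\end{lemma}

\begin{proof}
By induction, suppose that one edge \(e=uv\) is replaced by a path
\(uv'u'v\). If \(e\notin M\), then \(\widetilde M=M\cup\{u'v'\}\). If
\(e\in M\), then \(\widetilde M\) contains \(uv'\) and \(u'v\) in place of
\(e\), so it differs from \(M\cup\{u'v'\}\) by a transposition. Thus
\(\sgn(\widetilde M)=\pm(-1)^{M_e}\sgn(M)\). The weight that
\(\widetilde M\) collects on the new path is a function of \(M_e\), and
conversely \(M_e=\widetilde M_{uv'}\). This identifies the characters and
the product functions. The last assertion follows from
Lemma~\ref{lem:translate}.
\end{proof}

\section{A Lower Bound from Crossings}\label{sec:crossing}

We first show that a planar gadget forces the sign associated with a
single crossing. We then place a gadget at each crossing of a system of
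curves.

\subsection{The crossing gadget}

Fix \(m\ge1\). The graph \(X_m\) consists of
\begin{itemize}
\item two paths \(p_0p_1\cdots p_{2m}\) and \(q_0q_1\cdots q_{2m}\), and
the edge \(p_0q_0\);
\item for each \(j\in[m]=\{1,\ldots,m\}\), a \(4\)-cycle \(Q_j\) with
edges \(y_j^az_j^b\), where \(a,b\in\{0,1\}\);
\item for each \(j\in[m]\), the edges
\(p_{2j-1}y_j^0\), \(p_{2j}z_j^1\), \(q_{2j-1}z_j^0\) and
\(q_{2j}y_j^1\).
\end{itemize}
It has \(8m+2\) vertices and is bipartite. We take the white vertices to
be the \(y_j^a\), the \(p_i\) with \(i\) even, and the \(q_i\) with \(i\)
odd. The four \emph{corners} \(p_0,p_{2m},q_{2m},q_0\) have degree \(2\),
and all other vertices have degree \(3\). As Figure~\ref{fig:gadget}
shows, \(X_m\) embeds in a disc with the corners on the boundary in this
cyclic order.

Let \(e=uv\) and \(f=u'v'\) be disjoint edges of a bipartite graph \(G\),
with \(u\) and \(u'\) black. To \emph{insert \(X_m\) at \(\{e,f\}\)},
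delete \(e\) and \(f\), and add a copy of \(X_m\) together with the edges
\[
    up_0,\qquad u'p_{2m},\qquad vq_{2m},\qquad v'q_0 .
\]
The new graph is bipartite. If \(e\) and \(f\) cross in a drawing of
\(G\), the insertion can be made in a small disc around the crossing, and
it removes that crossing.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  B/.style={circle,draw,fill=black,inner sep=1.6pt},
  W/.style={circle,draw,fill=white,inner sep=1.6pt},
  font=\scriptsize]
\draw (0,1.4)--(10.2,1.4) (0,-1.4)--(10.2,-1.4) (0,1.4)--(0,-1.4);
\draw[blue,thick] (-1.2,1.4)--(0,1.4) (-1.2,-1.4)--(0,-1.4)
  (10.2,1.4)--(11.4,1.4) (10.2,-1.4)--(11.4,-1.4);
\foreach \J/\X/\Y/\od/\ev in
  {1/1.3/2.4/1/2,2/3.9/5.0/3/4,3/6.5/7.6/5/6,4/9.1/10.2/7/8}{
  \draw (\X,1.4)--(\X,-1.4) (\Y,1.4)--(\Y,-1.4)
        (\X,0.5)--(\Y,0.5) (\X,-0.5)--(\Y,-0.5);
  \node at (\X+0.55,0) {$Q_{\J}$};
  \node[B,label=above:{$p_{\od}$}] at (\X,1.4) {};
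  \node[W,label=above:{$p_{\ev}$}] at (\Y,1.4) {};
  \node[W,label=below:{$q_{\od}$}] at (\X,-1.4) {};
  \node[B,label=below:{$q_{\ev}$}] at (\Y,-1.4) {};
  \node[W,label=left:{$y_{\J}^0$}] at (\X,0.5) {};
  \node[B,label=right:{$z_{\J}^1$}] at (\Y,0.5) {};
  \node[B,label=left:{$z_{\J}^0$}] at (\X,-0.5) {};
  \node[W,label=right:{$y_{\J}^1$}] at (\Y,-0.5) {};
}
\node[W,label=above:{$p_0$}] at (0,1.4) {};
\node[B,label=below:{$q_0$}] at (0,-1.4) {};
\node[B,label=above:{$u$}] at (-1.2,1.4) {};
\node[W,label=below:{$v'$}] at (-1.2,-1.4) {};
\node[B,label=above:{$u'$}] at (11.4,1.4) {};
\node[W,label=below:{$v$}] at (11.4,-1.4) {};
\end{tikzpicture}
\caption{The gadget \(X_4\), inserted at the edges \(uv\) and \(u'v'\).}
\label{fig:gadget}
\end{figure}

Let \(P\) be a set of pairs of disjoint edges of \(G\), with no edge in
two pairs. Define
\[
    \varphi_{G,P}(M)=\sgn(M)\prod_{\{e,f\}\in P}(-1)^{M_eM_f}.
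\]
The next lemma trades one factor of this product for one gadget.

\begin{lemma}\label{lem:crossing}
Let \(G\) be a bipartite graph with a perfect matching. Let \(G'\) be
obtained by inserting \(X_m\) at a pair \(\{e,f\}\in P\), and let \(P'\)
consist of the other pairs of \(P\). Then
\begin{enumerate}
\item[\textup{(i)}] \(\rho(\varphi_{G',P'})\ge\rho(\varphi_{G,P})\) if
\(m=4\);
\item[\textup{(ii)}]
\(\rhoC(\varphi_{G',P'})\ge\min\{m,\rhoC(\varphi_{G,P})\}\) for every
\(m\).
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Lifting a matching.}
Fix \(j\in[m]\). Let \(H_j\) be the subgraph of \(G'\) formed by
\(G-e-f\), the cycle \(Q_j\), and the four paths
\[
    up_0\cdots p_{2j-1}y_j^0,\qquad
    y_j^1q_{2j}\cdots q_{2m}v,\qquad
    v'q_0\cdots q_{2j-1}z_j^0,\qquad
    z_j^1p_{2j}\cdots p_{2m}u'.
\]
The vertices of \(G'\) outside \(H_j\) are exactly those of the cycles
\(Q_l\) with \(l\ne j\). In \(H_j\), delete the edges of \(Q_j\), identify
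\(y_j^0\) with \(y_j^1\), and identify \(z_j^0\) with \(z_j^1\). The
result is a bisubdivision \(\widetilde G\) of \(G\), in which the first
two paths replace \(e\) and the last two replace \(f\).

Let \(M\in\cM(G)\), and write \(a=M_e\) and \(b=M_f\). Viewed as a set of
edges of \(H_j\), the matching \(\widetilde M\) covers every vertex except
\(y_j^a\) and \(z_j^b\). Hence
\[
    M^{(j)}=\widetilde M\cup\{y_j^az_j^b\}
\]
is a perfect matching of \(H_j\). To find its sign, exchange
\(y_j^0,y_j^1\) if \(a=1\), and exchange \(z_j^0,z_j^1\) if \(b=1\). The
resulting pairing consists of the fixed pair \(y_j^0z_j^0\) and of
\(\widetilde M\), with \(y_j^1\) and \(z_j^1\) playing the identified
vertices. Thus \(\sgn(M^{(j)})=\pm(-1)^{a+b}\sgn(\widetilde M)\). By
Lemma~\ref{lem:bisub}, there is a character \(\xi_j\) of \(G\) with
\begin{equation}\label{eq:liftsign}
    \sgn(M^{(j)})=\xi_j(M)\sgn(M).
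\end{equation}

\emph{Restricting a representation.}
Suppose that
\begin{equation}\label{eq:given}
    \varphi_{G',P'}=\sum_{t=1}^k c_tw_t ,
\end{equation}
where the \(w_t\) are product functions. The two perfect matchings of
\(Q_l\) are
\[
    R_l=\{y_l^0z_l^0,\ y_l^1z_l^1\},\qquad
    S_l=\{y_l^0z_l^1,\ y_l^1z_l^0\}.
\]
For each \(l\ne j\), choose numbers \(\lambda_l\ne\mu_l\). There are
\(2^{m-1}\) ways to extend \(M^{(j)}\) to a perfect matching of \(G'\) by
adding \(R_l\) or \(S_l\) for each \(l\ne j\). Evaluate \eqref{eq:given}
at each extension, multiply by \(\lambda_l\) for each \(R_l\) used and by
\(\mu_l\) for each \(S_l\) used, and add the results. Replacing \(R_l\) by
\(S_l\) reverses the sign of a matching and affects no edge occurring in
\(P'\). After multiplying both sides by \((-1)^{ab}\) and using
\eqref{eq:liftsign}, we obtain
\begin{equation}\label{eq:master}
    \pm\xi_j(M)\,\varphi_{G,P}(M)\prod_{l\ne j}(\lambda_l-\mu_l)
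    =\sum_{t=1}^k c_t\,d_{tj}\,w_t(\widetilde M)\,K_{tj}(M_e,M_f),
\end{equation}
where
\[
    d_{tj}=\prod_{l\ne j}\bigl(\lambda_lw_t(R_l)+\mu_lw_t(S_l)\bigr),
    \qquad
    K_{tj}(a,b)=(-1)^{ab}\,w_t(\{y_j^az_j^b\}).
\]
The left side of \eqref{eq:master} is \(\varphi_{G,P}\) times a character
and a nonzero constant. By Lemma~\ref{lem:bisub},
\(w_t(\widetilde M)\) is a product function of \(M\), and it is a
character if the weights of \(w_t\) are signs.

Call the term \(t\) \emph{faulty at \(l\)} if
\(w_t(R_l)+w_t(S_l)\ne0\). The \(2\times2\) matrix \(K_{tj}\) has
determinant \(-w_t(R_j)-w_t(S_j)\). So if \(t\) is not faulty at \(j\),
then \(K_{tj}(a,b)=\kappa_1(a)\kappa_2(b)\) for some functions
\(\kappa_1,\kappa_2\), which can be taken \(\{\pm1\}\)-valued if the
weights are signs. The \(t\)-th summand of \eqref{eq:master} is then a
multiple of one product function, and of one character if the weights are
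signs.

\emph{Proof of \textup{(i)}.}
Take \(k=\rho(\varphi_{G',P'})\) in \eqref{eq:given}, with real
coefficients and all weights in \(\{\pm1\}\). Put \(\lambda_l=1\) and
\(\mu_l=-1\). If \(t\) is faulty at \(l\), then \(w_t(R_l)=w_t(S_l)\), so
\(d_{tj}=0\) for every \(j\ne l\). We count the characters that a term
\(t\) contributes to the four identities \eqref{eq:master} with
\(j=1,2,3,4\).
\begin{itemize}
\item If \(t\) is faulty nowhere, it contributes at most one character to
each identity.
\item If \(t\) is faulty at exactly one index \(l\), it appears only in
the identity with \(j=l\). There it contributes at most four characters,
because \(K_{tl}\) is a real linear combination of \(1\), \((-1)^a\),
\((-1)^b\) and \((-1)^{a+b}\).
\item If \(t\) is faulty at two or more indices, it appears in none of the
identities.
\end{itemize}
Together, the four identities use at most \(4k\) characters. Each of them
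needs at least \(\rho(\varphi_{G,P})\), so \(k\ge\rho(\varphi_{G,P})\).

\emph{Proof of \textup{(ii)}.}
Take \(k=\rhoC(\varphi_{G',P'})\) in \eqref{eq:given}. We may assume that
\(k<m\). Choose a maximal set \(\mathcal F\) of pairs \((t,l)\) such that
\(t\) is faulty at \(l\), no \(t\) is repeated, and no \(l\) is repeated.
Since \(|\mathcal F|\le k<m\), some \(j\in[m]\) is not the second entry of
any pair. For \((t,l)\in\mathcal F\), put
\[
    \lambda_l=w_t(S_l),\qquad\mu_l=-w_t(R_l).
\]
These numbers differ because \(t\) is faulty at \(l\), and they make
\(d_{tj}=0\). For the remaining \(l\ne j\), put \(\lambda_l=1\) and
\(\mu_l=0\). By maximality, every term that is faulty at \(j\) occurs in
\(\mathcal F\), and so vanishes from \eqref{eq:master}. Each surviving
summand is a multiple of a product function. Therefore
\(k\ge\rhoC(\varphi_{G,P})\).
\end{proof}

\subsection{Systems of curves}

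A \emph{curve system} on a surface \(\Sigma\) is a family
\(C_1,\ldots,C_s\) of \(s\ge2\) simple closed curves with connected union,
which meet in finitely many points, each a transversal crossing of exactly
two curves. Its \emph{crossing matrix} is the \(s\times s\) matrix \(B\)
over \(\F_2\) with zero diagonal and \(B_{ij}=|C_i\cap C_j|\bmod2\) for
\(i\ne j\).

\begin{theorem}\label{thm:curves}
Suppose that \(\Sigma\) carries a curve system with \(\nu\) crossings and
crossing matrix \(B\). For each \(m\ge1\), there is a cubic bipartite
matching-covered graph \(G(m)\) on \((8m+2)\nu\) vertices, embedded in
\(\Sigma\), such that the following hold, with ranks taken over \(\F_2\).
\begin{enumerate}
\item[\textup{(i)}] \(\pf(G(4))\ge2^{\rank B}\).
\item[\textup{(ii)}] If \(B'\) is a submatrix of \(B\) whose row and
column index sets are disjoint, then
\(\pfC(G(m))\ge\min\{m,2^{\rank B'}\}\).
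\end{enumerate}
\end{theorem}

\begin{proof}
On each curve, place two vertices just before each crossing and two just
after it. The curves become the components of a graph \(H\), drawn on
\(\Sigma\), and each component is a cycle of length divisible by \(4\).
Colour each cycle properly. Let \(P\) be the set of the \(\nu\) pairs of
crossing edges, and insert \(X_m\) at every pair. This gives a bipartite
graph embedded in \(\Sigma\), in which the corners of the gadgets are
joined in pairs by paths of length \(5\). Replace each such path by an
edge, and call the result \(G(m)\).

The graph \(G(m)\) is cubic and bipartite, and it is connected because the
union of the curves is. It is simple: the only corners adjacent inside a
gadget are \(p_0\) and \(q_0\), and these are attached to different
curves. A regular bipartite graph decomposes into perfect matchings, so
\(G(m)\) is matching-covered. Applying Lemma~\ref{lem:crossing} once for
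each pair in \(P\), and then Lemmas~\ref{lem:translate}
and~\ref{lem:bisub}, gives
\[
    \pf(G(4))\ge\rho(\varphi_{H,P}),\qquad
    \pfC(G(m))\ge\min\{m,\rhoC(\varphi_{H,P})\}.
\]

It remains to bound the right sides. One of the two perfect matchings of
the \(i\)-th cycle contains all its crossed edges, and the other contains
none. Record these choices as \(\alpha_i=1\) and \(\alpha_i=0\), so that
\(\cM(H)\) is identified with \(\F_2^s\). Product functions then have the
form \(\prod_i\kappa_i(\alpha_i)\), and the characters are the functions
\(\pm(-1)^{\ell(\alpha)}\) with \(\ell\) linear. Changing \(\alpha_i\)
multiplies \(\sgn\) by a fixed sign, so \(\sgn\) is a character. Up to
this character, \(\varphi_{H,P}\) equals \((-1)^{\theta}\), where
\[
    \theta(\alpha)=\sum_{i<j}B_{ij}\alpha_i\alpha_j .
\]
For any matrix \(L\) over \(\F_2\), the complex matrix
\(\bigl((-1)^{\alpha^TL\beta}\bigr)_{\alpha,\beta}\) has rank
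\(2^{\rank L}\). Indeed, it has that many distinct rows, and distinct rows
are orthogonal.

For (i), associate with a function \(\psi\) on \(\F_2^s\) the matrix
\(\bigl(\psi(\alpha+\beta)\bigr)_{\alpha,\beta}\). This map is linear and
sends each character to a matrix of rank one. Since
\[
    \theta(\alpha+\beta)=\theta(\alpha)+\theta(\beta)+\alpha^TB\beta,
\]
it sends \((-1)^\theta\) to a matrix of rank \(2^{\rank B}\). Hence
\(\rho(\varphi_{H,P})\ge2^{\rank B}\).

For (ii), use the same matrix, but let \(\alpha\) range only over vectors
supported on the row indices of \(B'\), and \(\beta\) only over vectors
supported on its column indices. As these sets are disjoint, every product
function now gives a matrix of rank at most one. The function
\((-1)^\theta\) gives rank \(2^{\rank B'}\). Hence
\(\rhoC(\varphi_{H,P})\ge2^{\rank B'}\).
\end{proof}

\section{Consequences for Graphs on Surfaces}\label{sec:surfaces}

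Each of the three results on surfaces follows from
Theorem~\ref{thm:curves} by a suitable choice of curves.

\subsection{Chains of curves and orientable genus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(2g\) oriented annuli with core curves \(C_1,\ldots,C_{2g}\). For
each \(i<2g\), glue the \(i\)-th annulus to the next along a square,
respecting the orientations, so that their cores cross once. Use disjoint
squares for different values of \(i\). The result is a connected
orientable surface with nonempty boundary and Euler characteristic
\(1-2g\). Capping its boundary circles with discs gives a closed
orientable surface of genus at most \(g\).

The cores form a curve system with \(2g-1\) crossings. Its crossing matrix
is the adjacency matrix of a path on \(2g\) vertices, which has
determinant \(1\) over \(\F_2\). By Theorem~\ref{thm:curves}(i), there is
a cubic bipartite matching-covered graph \(G\) on \(34(2g-1)\) vertices
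with \(\gamma(G)\le g\) and \(\pf(G)\ge4^g\). Now \eqref{eq:upper} gives
\[
    4^g\le\pf(G)\le4^{\gamma(G)}\le4^g .
\]
Thus \(\pf(G)=4^g\) and \(\gamma(G)=g\). By \eqref{eq:upper} again,
\(\pfmax(g)=4^g\).
\end{proof}

\begin{remark}
Miranda and Lucchesi also conjectured that when \(\pf(G)\) is even, all
coefficients of a minimum representation have absolute value \(1/2\);
see~\cite{ML,PSodd}. The \(4^g\)-term formula has coefficients
\(\pm2^{-g}\)~\cite{CR,LM}. Theorem~\ref{thm:main} therefore gives a
counterexample for each \(g\ge2\).
\end{remark}

\subsection{Complex weights and non-orientable surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let \(\Sigma\) be the surface. Choose simple closed curves
\(C_1,\ldots,C_h\) representing a basis of \(H_1(\Sigma;\F_2)\), and let
\(C_{h+i}\) be an isotopic copy of \(C_i\). Put the \(2h\) curves in
general position. If their union is disconnected, push an arc of one
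component across an arc of a neighbouring component, and repeat. We obtain
a curve system without changing any homology class.

The submatrix \(B'=(B_{i,h+j})_{i,j\in[h]}\) of the crossing matrix
represents the mod \(2\) intersection form of \(\Sigma\). This form is
nondegenerate by Poincar\'e duality, so \(\rank B'=h\).
Theorem~\ref{thm:curves}(ii) with \(m=2^h\) gives
\(\pfC(G(m))\ge2^h\), and \eqref{eq:upperC} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Take \(2r\) lines in the real projective plane, no three concurrent. They
form a curve system with \(r(2r-1)\) crossings and crossing matrix
\(J+I\), where \(J\) is the all-ones matrix. Over \(\F_2\) we have
\((J+I)^2=2rJ+I=I\), so the rank is \(2r\). By
Theorem~\ref{thm:curves}(i), the graph \(G(4)\) has \(34r(2r-1)\) vertices
and Pfaffian number at least \(4^r\). The projective plane has Euler genus
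\(1\), so \(\pfC(G(4))\le2\) by \eqref{eq:upperC}.
\end{proof}

\section{Complete Graphs and Exact Values}\label{sec:further}

\subsection{Cancellation on four-cycles}

In Lemma~\ref{lem:crossing}(i), subtracting the two perfect matchings of a
\(4\)-cycle removed some of the terms. In \(K_{n,n}\), a well-chosen
\(4\)-cycle removes almost half of them.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Write \(k_n=\pf(K_{n,n})\), so that \(k_1=k_2=1\). Let \(n\ge3\) and
\(\sgn=\sum_{t=1}^{k_n}c_tw_t\), where the character \(w_t\) is given by a
sign matrix \((s^t_{ij})\). Fix columns \(i<j\). Deleting rows \(1,2\) and
columns \(i,j\) leaves a copy of \(K_{n-2,n-2}\). Each perfect matching
\(M\) of this copy has two extensions to \(K_{n,n}\), and they have
opposite signs. Subtracting the two evaluations gives
\[
    \pm2\sgn(M)=\sum_{t=1}^{k_n}
    c_t\bigl(s^t_{1i}s^t_{2j}-s^t_{1j}s^t_{2i}\bigr)w_t(M).
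\]
At least \(k_{n-2}\) of the brackets are therefore nonzero. For fixed
\(t\), the bracket is nonzero exactly when
\(s^t_{1i}s^t_{2i}\ne s^t_{1j}s^t_{2j}\), which holds for at most
\(\lfloor n^2/4\rfloor\) pairs \(i<j\). With \(r=\lceil n/2\rceil\),
double counting yields
\[
    k_n\ge\frac{\binom n2}{\lfloor n^2/4\rfloor}\,k_{n-2}
    =\frac{2r-1}{r}\,k_{n-2}.
\]
Hence, for every \(n\ge2\),
\[
    k_n\ge\prod_{i=1}^r\frac{2i-1}{i}
    =2^{-r}\binom{2r}{r}
    \ge\frac{2^r}{2\sqrt r}
    \ge\frac{2^{n/2}}{\sqrt{2n}} .
\]
Finally, a representation \eqref{eq:rep} for \(K_{2n}\) becomes one for
\(K_{n,n}\) when the variables outside a spanning \(K_{n,n}\) are set to
zero.
\end{proof}

\subsection{Graphs with a prescribed Pfaffian number}

We first find a function that needs exactly \(N+2\) characters, and then
realize it as the sign of a perfect matching. Let \(\Omega_N\) be the set
of \(\alpha\in\F_2^N\) of Hamming weight \(|\alpha|\le3\), and put
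\(\psi(\alpha)=(-1)^{\binom{|\alpha|}2}\). Checking
\(|\alpha|=0,1,2,3\) shows that
\begin{equation}\label{eq:ball}
    \psi(\alpha)=\frac{3-N}2+\frac12\sum_{i=1}^N(-1)^{\alpha_i}
    -\frac12(-1)^{|\alpha|}
    \qquad(\alpha\in\Omega_N).
\end{equation}

\begin{lemma}\label{lem:ball}
If \(N\ge4\), then no linear combination of at most \(N+1\) characters of
the group \(\F_2^N\) agrees with \(\psi\) on \(\Omega_N\).
\end{lemma}

\begin{proof}
Suppose that \(\psi=\sum_{t=1}^kc_t\chi_t\) on \(\Omega_N\), with
\(k\le N+1\). Let \(\varepsilon_1,\ldots,\varepsilon_N\) be the standard
basis, and put \(\varepsilon_0=0\) and \(u_t(a)=\chi_t(\varepsilon_a)\).
Define a matrix \(Y\), with rows indexed by the elements and columns by
the \(2\)-subsets of \(\{0,\ldots,N\}\), by
\begin{equation}\label{eq:incidence}
    Y_{a,\{i,j\}}=\psi(\varepsilon_a+\varepsilon_i+\varepsilon_j)
    =\sum_{t=1}^k c_tu_t(a)\cdot u_t(i)u_t(j).
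\end{equation}
This entry is \(1\) if \(a\in\{i,j\}\) and \(-1\) otherwise. The rows of
\(Y\) are linearly independent. Indeed, a relation with coefficients
\(\eta_a\) says that \(2(\eta_i+\eta_j)=\sum_a\eta_a\) for all
\(i\ne j\). Then \(\eta\) is constant, and it is zero because
\(N+1\ne4\).

Thus \(k=N+1\), and the square matrix \((c_tu_t(a))_{a,t}\) in
\eqref{eq:incidence} is invertible. Consequently each function
\(\{i,j\}\mapsto u_t(i)u_t(j)\) lies in the row space of \(Y\). Every
function in that space has the form \(\{i,j\}\mapsto\zeta_i+\zeta_j\), so
for distinct \(i,j,i',j'\),
\[
    u_t(i)u_t(j)+u_t(i')u_t(j')=u_t(i)u_t(i')+u_t(j)u_t(j').
\]
This fails if \(u_t(i)=u_t(j)=1\) and \(u_t(i')=u_t(j')=-1\). Hence
\(u_t\) takes one of the two signs at most once. Since \(u_t(0)=1\), the
character \(\chi_t\) is one of the \(N+2\) characters in \eqref{eq:ball}.

These \(N+2\) characters are linearly independent on \(\Omega_N\). The
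first \(N+1\) form a basis of the real affine functions on
\(\Omega_N\subset\{0,1\}^N\), and \((-1)^{|\alpha|}\) is not affine on
\(\{0,\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2\}\). Our
representation must therefore be \eqref{eq:ball}. But \eqref{eq:ball} has
\(N+2\) nonzero coefficients, a contradiction.
\end{proof}

To realize \(\psi\), we use the correspondence between determinants and
disjoint paths due to Lindstr\"om~\cite{Lindstrom} and Gessel and
Viennot~\cite{GV}.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Norine~\cite{Norine} proved that \(\pf(G)\le3\) implies \(\pf(G)=1\), and
that \(\pf(G)\le5\) implies \(\pf(G)\le4\). The values \(1\) and \(4\) are
attained by a single edge and by the case \(g=1\) of
Theorem~\ref{thm:main}. It remains to construct, for each \(N\ge4\), a
bipartite graph \(G\) with \(\pf(G)=N+2\).

\emph{Construction.}
Put \(d=N+7+2^{N+2}\) and \(m=2^{(N+1)d+1}+1\). Take the grid with
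vertices \((a,r)\), where \(a\in[d]\) is the column and \(r\in[2m]\) is
the row. Direct its arcs east (increasing \(a\)) and north (increasing
\(r\)). Let \(\tau\) be the permutation of the columns that reverses the
interval \(T=\{4,\ldots,N+3\}\) and fixes the rest. Replace the arcs
between rows \(m\) and \(m+1\) by the \emph{middle arcs}
\((a,m)\to(\tau(a),m+1)\). For \(i=1,2,3\), call \((i,1)\) the \(i\)-th
source and \((d-3+i,2m)\) the \(i\)-th sink. Delete all arcs that enter a
source or leave a sink. The resulting digraph is acyclic.

The graph \(G\) has a black vertex \(v^+\) for each non-sink \(v\) and a
white vertex \(v^-\) for each non-source \(v\). It has an edge
\(u^+v^-\) for each arc \(u\to v\), and an edge \(v^+v^-\) whenever both
ends exist. Its perfect matchings correspond to systems of three
vertex-disjoint directed paths from the sources to the sinks; the edge
\(v^+v^-\) is used when \(v\) lies on none of the paths.

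\emph{Upper bound.}
Let \(M\) be a perfect matching. Let \(\pi\in S_3\) describe how its paths
join sources to sinks, and let \(\alpha(M)\in\Omega_N\) record which of
the \(N\) middle arcs starting in \(T\) they use. Give \(v^+\) and \(v^-\)
the same number, and do the same for the \(i\)-th source and the \(i\)-th
sink. Apart from fixed points, the permutation \(M\) then arises by
inserting the internal vertices of the paths into the cycles of \(\pi\).
Each insertion reverses the sign and corresponds to an unused edge
\(v^+v^-\). So \(\sgn(M)\) equals \(\sgn(\pi)\) times a character.

The paths keep their left-to-right order from each row to the next, except
that the middle arcs reverse \(|\alpha(M)|\) consecutive paths. Hence
\(\sgn(\pi)=\psi(\alpha(M))\), and \(\pf(G)=\rho(\psi\circ\alpha)\). By
\eqref{eq:ball}, \(\pf(G)\le N+2\).

\emph{Lower bound.}
Suppose that \(\psi\circ\alpha\) lies in the span of characters
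\(w_1,\ldots,w_k\), with \(k\le N+1\). Label each edge by the vector of
its \(k\) weights, an element of the group \(\Gamma=\{\pm1\}^k\). The
label of a set of edges is the product of their labels. Multiplying all
labels at a vertex \(v^+\) by one element of \(\Gamma\) changes each
\(w_t\) only by a constant sign. We may therefore assume that every edge
\(v^+v^-\) has trivial label, so that the label of a matching is that of
its three paths.

Let \(Z=\{4,\ldots,d-3\}\). For \(r\le m\) and \(a\in Z\), let
\(\ell_r(a)\) be the label of the path that goes east from \((3,r)\) to
\((a,r)\) and then north to \((a,m)\). For \(r>m\), let \(\ell_r(a)\) be
the label of the path that goes north from \((a,m+1)\) to \((a,r)\) and
then east to \((d-2,r)\). Since \(m>2|\Gamma|^d\), there are rows
\[
    r_3<r_2<r_1\le m<r_3'<r_2'<r_1'
\]
such that the three functions \(\ell_{r_i}\) equal one function \(\ell\),
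and the three functions \(\ell_{r'_i}\) equal one function \(\ell'\).

For a set \(A=\{a_1<a_2<a_3\}\subseteq Z\), write
\(\tau(A)=\{a'_1<a'_2<a'_3\}\). For \(i=1,2,3\), take the two paths made
of the straight segments
\begin{gather*}
    (i,1)\to(i,r_i)\to(a_i,r_i)\to(a_i,m),\\
    (a'_i,m+1)\to(a'_i,r'_i)\to(d-3+i,r'_i)\to(d-3+i,2m).
\end{gather*}
These six paths are disjoint, because in each half a path that starts
further left turns in a higher row and ends further left. Together with
the middle arcs starting in \(A\), they define a perfect matching
\(M_A\). By the choice of rows, its label is
\[
    \omega_0\prod_{a\in A}\omega(a),
\]
where \(\omega_0\in\Gamma\) does not depend on \(A\), and \(\omega(a)\) is
the product of \(\ell(a)\), \(\ell'(\tau(a))\) and the label of the middle
arc starting in column \(a\).

Since \(|Z\setminus T|>2|\Gamma|\), three columns of \(Z\setminus T\) have
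the same value \(\omega_*\) of \(\omega\). View \(\beta\in\Omega_N\) as a
subset of \(T\), and complete it to a \(3\)-set \(A\) using these columns.
Then \(\alpha(M_A)=\beta\), and \(M_A\) has label
\[
    \omega_0\,\omega_*^3\prod_{a\in\beta}
    \bigl(\omega(a)\omega_*^{-1}\bigr).
\]
Thus each \(w_t(M_A)\), as a function of \(\beta\), is a character of
\(\F_2^N\) up to a constant sign. This expresses \(\psi\) on \(\Omega_N\)
with at most \(N+1\) characters, contrary to Lemma~\ref{lem:ball}.
\end{proof}

\section{Discussion}

The Pfaffian formulas for graphs on surfaces cannot be shortened by even
one term in general. On the orientable surface of genus \(g\) the optimal
number is \(4^g\), with signs or with complex weights. On a non-orientable
surface of Euler genus \(h\) it is \(2^h\) with complex weights, and no
bound exists with signs alone.

Two questions remain open. The examples for signs have \(O(g)\) vertices,
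but those for complex weights have size exponential in \(h\), and we do
not know whether polynomial size is enough. Also,
Theorem~\ref{thm:complete} does not determine the growth of
\(\pf(K_{n,n})\). The trivial upper bound is \(n!\), and we do not know
whether \(\pf(K_{n,n})^{1/n}\) is bounded.

\end{document}
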